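\documentclass[psamsfonts]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Lap}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp forms of the Ismail--Miller conjecture]{On the sharp forms of the Ismail--Miller conjecture for modified Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'Arp\'ad Baricz and Dhivya Prabhu K recently settled a 1982 conjecture of Mourad E.H. Ismail and Kenneth S. Miller, according to which
$$G(x;\mu,\nu)=\left(\frac ba\right)^{\mu-\nu}\frac{I_\mu(a\sqrt{x})I_\nu(b\sqrt{x})}{I_\mu(b\sqrt{x})I_\nu(a\sqrt{x})},\qquad b>a>0,$$
is an infinitely divisible Laplace transform for $\nu>\mu\geq0$. They showed that $Q_\nu(t)=\sum_{n\geq1}j_{\nu,n}^2e^{-tj_{\nu,n}^2}$ decreases in $\nu\geq0$, where $j_{\nu,n}$ are the positive zeros of $J_\nu$. We make this result sharp in three respects. First, for real $\mu\neq\nu$ the function $G$ is an infinitely divisible Laplace transform exactly when $\mu>-1$ and $\nu\geq|\mu|$. Second, in this whole range $t^{-1}\log(Q_\mu(t)/Q_\nu(t))$ increases strictly from $\nu^2-\mu^2$ to $j_{\nu,1}^2-j_{\mu,1}^2$. Third, the sums $\sum_{n\geq1}j_{\nu,n}^{2p}e^{-tj_{\nu,n}^2}$ decrease in $\nu\geq0$ for all $t>0$ exactly when $p\leq1$, while the largest admissible exponent at the order $\nu$ is asymptotic to $\tau_*(\nu/2)^{4/3}$, with a constant $\tau_*$ determined by the zeros of the Airy function. The main tools are the total positivity of hitting time densities and an estimate for a Riccati equation in the complex plane.
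\end{abstract}

\maketitle

\section{\bf The conjecture and its sharp forms}

We use the standard notation $I_\nu,$ $K_\nu$ and $J_\nu$ for Bessel functions. For $\nu>-1$ let $j_{\nu,n}$ be the $n$th positive zero of $J_\nu$ and put $\lambda_n(\nu)=j_{\nu,n}^2.$ For real $\mu,\nu$ and $b>a>0$ consider
\[G(x;\mu,\nu)=\left(\frac ba\right)^{\mu-\nu}\frac{I_\mu(a\sqrt{x})I_\nu(b\sqrt{x})}{I_\mu(b\sqrt{x})I_\nu(a\sqrt{x})},\qquad x>0.\]
Mourad E.H. Ismail and Kenneth S. Miller \cite{IM} conjectured that for $\nu>\mu\geq0$ this is the Laplace transform of an infinitely divisible distribution, after proving the analogous statement for $K_\nu$. Versions with an extra factor, in which negative orders are allowed, were obtained in \cite{BPSV}. The conjecture itself was proved by \'Arp\'ad Baricz and Dhivya Prabhu K \cite{BP}. Their main theorem, which is equivalent to it, says that for each $t>0$ the sum
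\[Q_\nu(t)=\sum_{n\geq1}\lambda_n(\nu)e^{-t\lambda_n(\nu)}\]
is a decreasing function of $\nu\in[0,\infty).$ Other monotonicity properties of sums over the zeros were derived from sum rules by Joachim Stubbe \cite{Stubbe}. The theorem of \cite{BP} leaves three questions open: which orders can be allowed, how fast does $Q_\nu(t)$ decrease, and can the weight $\lambda_n(\nu)$ be replaced by a higher power?

Let us first write the link between $G$ and $Q_\nu$ in the form that we need. If $\nu$ is not a negative integer, then
\[f_\nu(x)=\Gamma(\nu+1)\left(\frac{2}{\sqrt x}\right)^{\nu}I_\nu(\sqrt x)=1+\frac{x}{4(\nu+1)}+\ldots\]
is an entire function of order $1/2,$ and for two such orders
\begin{equation}\label{Gf}
G(x;\mu,\nu)=\frac{f_\mu(a^2x)f_\nu(b^2x)}{f_\mu(b^2x)f_\nu(a^2x)}.
\end{equation}
For $\nu>-1$ we have $f_\nu(x)=\prod_{n\geq1}(1+x/\lambda_n(\nu)),$ whence
\begin{equation}\label{y}
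y_\nu(x):=\frac{\sqrt xI_\nu'(\sqrt x)}{I_\nu(\sqrt x)}=\nu+\sum_{n\geq1}\frac{2x}{x+\lambda_n(\nu)}=\nu+2\int_0^\infty(1-e^{-xt})Q_\nu(t)\dd t.
\end{equation}
In particular $y_\nu'=\Lap[2tQ_\nu],$ where $\Lap$ is the Laplace transform in $t$. Integrating $(y_\nu-y_\mu)(s^2x)/s$ over $a<s<b,$ we get for $\mu,\nu>-1$
\begin{equation}\label{levy}
-\log G(x;\mu,\nu)=\int_0^\infty(1-e^{-xt})\ell(t)\dd t,\qquad \ell(t)=\int_{b^{-2}}^{a^{-2}}(Q_\mu-Q_\nu)(st)\dd s.
\end{equation}

Our first theorem classifies all real orders, for each fixed pair $a,b$.

\begin{theorem}\label{thm:orders}
Let $b>a>0$ and let $\mu\neq\nu$ be real. The following are equivalent:
\begin{enumerate}
\item[\bf a.] $G(\cdot\,;\mu,\nu)$ is the Laplace transform of a probability distribution on $[0,\infty)$;
\item[\bf b.] $G(\cdot\,;\mu,\nu)$ is the Laplace transform of an infinitely divisible probability distribution on $[0,\infty)$;
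\item[\bf c.] $\mu>-1$ and $\nu\geq|\mu|$;
\item[\bf d.] $\mu,\nu>-1$ and $Q_\mu(t)\geq Q_\nu(t)$ for all $t>0.$
\end{enumerate}
\end{theorem}

The second theorem gives the exact exponential rates in this whole range. It also extends the monotonicity to derivatives of every order.

\begin{theorem}\label{thm:rate}
Let $\mu>-1,$ $\nu\geq|\mu|$ and $\nu\neq\mu.$ Then the function
\[t\mapsto\frac1t\log\frac{Q_\mu(t)}{Q_\nu(t)}\]
is strictly increasing and maps $(0,\infty)$ onto $(\nu^2-\mu^2,\,j_{\nu,1}^2-j_{\mu,1}^2).$ Consequently $Q_\nu/Q_\mu$ is strictly decreasing and
\[e^{-(j_{\nu,1}^2-j_{\mu,1}^2)t}<\frac{Q_\nu(t)}{Q_\mu(t)}<e^{-(\nu^2-\mu^2)t},\qquad t>0,\]
where both constants in the exponents are the best possible. Moreover, for each $t>0$ the function $\theta\mapsto e^{\theta t}Q_{\sqrt\theta}(t)$ is completely monotonic on $(0,\infty).$
\end{theorem}

For the third question we put, for real $p,$
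\[Q_{\nu,p}(t)=\sum_{n\geq1}j_{\nu,n}^{2p}e^{-tj_{\nu,n}^2},\]
so that $Q_{\nu,1}=Q_\nu.$ Let $-\alpha_1>-\alpha_2>\ldots$ be the zeros of the Airy function ${\rm Ai},$ and define
\[S_\tau(s)=\sum_{n\geq1}e^{-\tau(s-\alpha_n)^2/2},\qquad \tau_*=\sup\left\{\tau>0:\ S_\tau\ \mbox{is nondecreasing on}\ \mathbb{R}\right\}.\]

\begin{theorem}\label{thm:exponent}
For each $\nu\geq0$ there is a number $p(\nu)\in[1,\infty)$ such that $\partial Q_{\nu,p}(t)/\partial\nu\leq0$ holds for all $t>0$ if and only if $p\leq p(\nu).$ Furthermore:
\begin{enumerate}
\item[\bf a.] $p(0)=1.$ Thus $\nu\mapsto Q_{\nu,p}(t)$ is decreasing on $[0,\infty)$ for all $t>0$ if and only if $p\leq1.$
\item[\bf b.] If $p\geq2$ and $t>0,$ then $\nu\mapsto Q_{\nu,p}(t)$ is strictly decreasing on $[300p^{3/4},\infty).$
\item[\bf c.] We have $0<\tau_*<\infty,$ and $p(\nu)\sim\tau_*(\nu/2)^{4/3}$ as $\nu\to\infty.$
\end{enumerate}
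\end{theorem}

\section{\bf Proof of the theorem on the orders}

For $\nu>-1$ and $0\leq r\leq1$ the function
\[P_{\nu,r}(x)=\frac{f_\nu(r^2x)}{f_\nu(x)}=\prod_{n\geq1}\left(r^2+(1-r^2)\frac{\lambda_n(\nu)}{\lambda_n(\nu)+x}\right)\]
is completely monotonic, because each factor is; see also \cite{Kent78}. The next identity is a version for two different orders of the integral representation on which the proof in \cite{BP} rests.

\begin{lemma}\label{lem:green}
Let $\mu>-1,$ $\nu\geq|\mu|$ and $\nu\neq\mu.$ Then
\[y_\nu(x)-y_\mu(x)=\begin{cases}\displaystyle(\nu^2-\mu^2)\int_0^1P_{\mu,r}(x)P_{\nu,r}(x)r^{\mu+\nu-1}\dd r,&\mu+\nu>0,\\[2mm] 2\nu P_{\mu,0}(x)P_{\nu,0}(x),&\mu+\nu=0.\end{cases}\]
Moreover, $Q_\mu\geq Q_\nu$ and $y_\nu-y_\mu=2\Lap[Q_\mu-Q_\nu].$
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:green}]
Put $u(r)=r^\mu P_{\mu,r}(x)$ and $v(r)=r^\nu P_{\nu,r}(x).$ These are multiples of $I_\mu(r\sqrt x)$ and $I_\nu(r\sqrt x),$ so Bessel's equation gives
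\[\left(r(uv'-u'v)\right)'=(\nu^2-\mu^2)uv/r.\]
The expression $r(uv'-u'v)$ equals $y_\nu(x)-y_\mu(x)$ at $r=1,$ and it is asymptotic to $(\nu-\mu)r^{\mu+\nu}P_{\mu,0}(x)P_{\nu,0}(x)$ as $r\to0.$ Integration yields both formulas.

Hence $y_\nu-y_\mu$ is completely monotonic and tends to zero at infinity. By Bernstein's theorem it is the Laplace transform of a positive measure $\omega$ with no atom at the origin. Comparing its derivative with $y_\nu'-y_\mu'=\Lap[2t(Q_\nu-Q_\mu)]$ shows that $\omega$ has the continuous density $2(Q_\mu-Q_\nu).$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:orders}]
Lemma \ref{lem:green} shows that {\bf c} implies {\bf d}. If {\bf d} holds, then \eqref{levy} is a L\'evy--Khintchine representation, which gives {\bf b}. Clearly {\bf b} implies {\bf a}.

Assume {\bf a}. For every real $\nu$ we have \cite[eq. 10.40.1]{nist}
\[I_\nu(z)=\frac{e^z}{\sqrt{2\pi z}}\left(1-\frac{4\nu^2-1}{8z}+\mathcal{O}(z^{-2})\right),\qquad z\to\infty,\]
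and therefore
\[G(x;\mu,\nu)=\left(\frac ba\right)^{\mu-\nu}\left(1+\frac{\nu^2-\mu^2}{2\sqrt x}\left(\frac1a-\frac1b\right)+\mathcal{O}(x^{-1})\right),\qquad x\to\infty.\]
Since $G$ is nonincreasing and at most $1,$ this forces $\nu>\mu$ and $\nu^2\geq\mu^2.$ Thus $\nu\geq|\mu|,$ and it remains to exclude $\mu\leq-1.$

If $\mu$ is a negative integer, then $I_\mu=I_{-\mu}$ and $G(0^+;\mu,\nu)=(b/a)^{2\mu}<1,$ which contradicts {\bf a}. Let $\mu<-1$ be a noninteger. By Hadamard's theorem the zeros $\xi_k$ of $f_\mu$ satisfy
\[\sum_k\frac1{\xi_k}=-f_\mu'(0)=-\frac1{4(\mu+1)}>0,\]
so some of them have positive real part. Among these choose one, $\xi,$ of least modulus. Then $f_\mu(a^2\xi/b^2)\neq0,$ and $f_\nu(\xi)\neq0$ because all zeros of $f_\nu$ are negative. By \eqref{Gf}, $G$ has a pole at $\xi/b^2.$ This is impossible, since the Laplace transform of a probability distribution on $[0,\infty)$ is analytic in the open right half-plane.
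\end{proof}

\section{\bf Proof of the theorem on the rate}

We pass from the order $\mu$ to the order $\nu$ by killing a Bessel process, an idea which goes back to Jim Pitman and Marc Yor \cite{PY81}. We begin with a bounded killing rate.

Fix $\mu>-1$ and a continuous nonincreasing function $V:[0,1]\to[0,\infty).$ Put $\dd m=r^{2\mu+1}\dd r,$ and for $\beta\geq0$ let
\[L_\beta=-\frac{\dd^2}{\dd r^2}-\frac{2\mu+1}r\frac{\dd}{\dd r}+\beta V\]
be the self-adjoint operator in $L^2((0,1),m)$ with the boundary conditions $\psi(1)=0$ and $r^{2\mu+1}\psi'(r)\to0$ as $r\to0.$ Its spectrum is discrete and positive. Let $\kappa_n$ be its eigenvalues and $\psi_n$ real orthonormal eigenfunctions, and put $c_n=-\psi_n'(1)\neq0.$ All of these depend on $\beta.$ Define
\[h_\beta(r,t)=\sum_{n\geq1}c_n\psi_n(r)e^{-\kappa_nt},\qquad W_\beta(t)=\sum_{n\geq1}c_n^2e^{-\kappa_nt}.\]

Let $X$ be the diffusion with generator $\dd^2/\dd r^2+(2\mu+1)r^{-1}\dd/\dd r,$ reflected at the origin if $\mu<0.$ This is a Bessel process run at double speed. Let $T$ be its first hitting time of $1$ and let $A=\int_0^TV(X_s)\dd s.$ We use the Feynman--Kac formula in the following two classical forms; see \cite{ItoMcKean,PY03}. The process $X,$ killed at the time $T$ and at the rate $\beta V,$ has the semigroup $e^{-tL_\beta}.$ For $x\geq0$ the function
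\[\phi_\beta(r,x)=\E_re^{-xT-\beta A}\]
is the solution of
\begin{equation}\label{ode}
\phi''+\frac{2\mu+1}r\phi'=(x+\beta V)\phi,\qquad \phi(1)=1,\qquad\lim_{r\to0}r^{2\mu+1}\phi'(r)=0.
\end{equation}
Eigenfunction expansions of hitting time densities, like the one below, are studied in \cite{Kent80}.

\begin{lemma}\label{lem:hitting}
For $\beta\geq0,$ $0<r<1$ and $s,t,x>0$ we have
\begin{gather}
\E_r[e^{-\beta A};T\in\dd t]=h_\beta(r,t)\dd t,\qquad W_\beta(t)=\lim_{r\to1}\frac{h_\beta(r,t)}{1-r},\label{density}\\
\int_0^1h_\beta(r,s)h_\beta(r,t)\dd m=W_\beta(s+t),\label{ck}\\
\Lap[tW_\beta](x)=\int_0^1\phi_\beta^2(r,x)\dd m,\label{parseval}\\
-\frac{\partial W_\beta(t)}{\partial\beta}=t\int_0^1\int_0^1V(r)h_\beta(r,ut)h_\beta(r,(1-u)t)\dd m\,\dd u.\label{duhamel}
\end{gather}
Moreover, $W_0=2Q_\mu.$
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:hitting}]
Green's formula gives $\int_0^1\phi_\beta\psi_n\dd m=c_n/(x+\kappa_n).$ Parseval's identity then yields \eqref{parseval} and shows that $\sum c_n^2/\kappa_n^2<\infty.$ Hence the series for $h_\beta(\cdot,t)$ converges in the graph norm of $L_\beta,$ and so in $C^1[\delta,1]$ for each $\delta>0,$ locally uniformly in $t>0.$ This gives \eqref{ck} and the second formula in \eqref{density}. By the Markov property,
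\[\E_r[e^{-\beta A};T>t]=\left(e^{-tL_\beta}\phi_\beta(\cdot,0)\right)(r)=\sum_{n\geq1}\frac{c_n}{\kappa_n}\psi_n(r)e^{-\kappa_nt},\]
and differentiation in $t$ gives the first formula in \eqref{density}. Since $0\leq A\leq V(0)T,$ it follows that
\begin{equation}\label{compare}
0\leq e^{-(\beta'-\beta)V(0)t}h_\beta(r,t)\leq h_{\beta'}(r,t)\leq h_\beta(r,t),\qquad\beta'\geq\beta.
\end{equation}

Next put $M_\beta(x)=\partial_r\phi_\beta(1,x).$ Another application of Green's formula gives
\[M_\beta(x)-M_{\beta'}(x')=\int_0^1\left(x-x'+(\beta-\beta')V\right)\phi_\beta(r,x)\phi_{\beta'}(r,x')\dd m.\]
The case $\beta'=\beta$ shows that $M_\beta'=\Lap[tW_\beta].$ As $\phi_0(r,x)=P_{\mu,r}(x),$ we have $M_0=y_\mu-\mu,$ and so $W_0=2Q_\mu.$ The case $x'=x$ shows that $M_\beta-M_{\beta'}=(\beta-\beta')\Lap[k],$ where
\[k(t)=t\int_0^1\int_0^1V(r)h_\beta(r,ut)h_{\beta'}(r,(1-u)t)\dd m\,\dd u.\]
The inner integral is continuous in $t$ for $0<u<1,$ and it is at most $V(0)W_0(t)$ by \eqref{ck} and \eqref{compare}. Thus $k$ is continuous. Differentiating in $x$ and using the uniqueness of the Laplace transform, we obtain $W_{\beta'}-W_\beta=(\beta-\beta')k$ on $(0,\infty).$ Now let $\beta'\to\beta$ and use \eqref{compare} to get \eqref{duhamel}.
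\end{proof}

The next lemma is the main step. Its proof uses the path switching argument of Samuel Karlin and James McGregor \cite{KM}.

\begin{lemma}\label{lem:tp}
For each $\beta\geq0$ the function $t\mapsto t^{-1}\log(W_0(t)/W_\beta(t))$ is nondecreasing on $(0,\infty).$
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:tp}]
We first show that
\begin{equation}\label{tp2}
h_\beta(r_1,s)h_\beta(r_2,t)\leq h_\beta(r_1,t)h_\beta(r_2,s),\qquad 0<r_1<r_2<1,\quad0<s<t.
\end{equation}
Let $X^1,X^2$ be independent copies of $X$ started at $r_1,r_2,$ with functionals $T_i$ and $A_i,$ and let $\sigma$ be their first meeting time. By the strong Markov property, exchanging the two paths after $\sigma$ preserves their joint law. On the event $\{\sigma<\min(T_1,T_2)\}$ this exchange swaps $T_1$ and $T_2$ and leaves $A_1+A_2$ unchanged. By continuity of the paths, this event contains $\{T_1<T_2\}.$ Hence, if an interval $J$ lies strictly to the left of an interval $J',$ then
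\[\E[e^{-\beta(A_1+A_2)};T_1\in J,\,T_2\in J']\leq\E[e^{-\beta(A_1+A_2)};T_1\in J',\,T_2\in J].\]
Shrinking $J$ to $s$ and $J'$ to $t$ gives \eqref{tp2}.

Fix $u\in(0,1)$ and put $g_t(r)=h_\beta(r,ut)h_\beta(r,(1-u)t).$ If $t<t'$ and $r_1<r_2,$ then $g_t(r_1)g_{t'}(r_2)\leq g_{t'}(r_1)g_t(r_2)$ by \eqref{tp2}. Since $V$ is nonincreasing,
\begin{align*}
&\int_0^1Vg_{t'}\dd m\int_0^1g_t\dd m-\int_0^1Vg_t\dd m\int_0^1g_{t'}\dd m\\
&\quad=\iint_{r_1<r_2}\left(V(r_1)-V(r_2)\right)\left(g_{t'}(r_1)g_t(r_2)-g_t(r_1)g_{t'}(r_2)\right)\dd m(r_1)\dd m(r_2)\geq0.
\end{align*}
By \eqref{ck} we have $\int_0^1g_t\dd m=W_\beta(t),$ whatever the value of $u.$ Thus $\int_0^1Vg_t\dd m/W_\beta(t)$ is nondecreasing in $t.$ Integrating over $u$ and using \eqref{duhamel}, we see that $-t^{-1}\partial_\beta\log W_\beta(t)$ is nondecreasing in $t.$ Integration in $\beta$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:rate}]
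Suppose first that $\nu>|\mu|.$ Take $\beta=\nu^2-\mu^2$ and $V(r)=\min(r^{-2},N)$ with $N\geq1,$ and write $\phi^N$ and $W^N$ for the corresponding $\phi_\beta$ and $W_\beta.$ Both are nonincreasing in $N,$ the latter by \eqref{density}. On each interval $[\delta,1]$ all $\phi^N$ with large $N$ solve the same linear equation. So their limit $\phi$ solves the differential equation in \eqref{ode} with $V=r^{-2}$ on $(0,1],$ and it satisfies $0\leq\phi\leq1$ and $\phi(1)=1.$ For $x>0$ the solutions are spanned by $r^{-\mu}I_\nu(r\sqrt x)$ and $r^{-\mu}K_\nu(r\sqrt x),$ and the second one is unbounded because $\mu+\nu>0.$ Hence $\phi=r^{\nu-\mu}P_{\nu,r}(x).$ By \eqref{parseval},
\[\lim_{N\to\infty}\Lap[tW^N](x)=\int_0^1P_{\nu,r}^2(x)r^{2\nu+1}\dd r=\Lap[2tQ_\nu](x),\]
where the last equality is \eqref{parseval} for the order $\nu$ and $\beta=0.$ The pointwise limit of $W^N$ is convex, hence continuous. By dominated convergence and uniqueness of the Laplace transform,
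\begin{equation}\label{limit}
\lim_{N\to\infty}W^N(t)=2Q_\nu(t),\qquad t>0.
\end{equation}
Lemma \ref{lem:tp} now shows that $\Lambda(t)=t^{-1}\log(Q_\mu(t)/Q_\nu(t))$ is nondecreasing. The same holds for $\nu=-\mu>0,$ by the continuity of $Q_\nu(t)$ in $\nu.$

As $t\to\infty$ we have
\[\Lambda(t)=\lambda_1(\nu)-\lambda_1(\mu)-t^{-1}\log\left(\lambda_1(\nu)/\lambda_1(\mu)\right)+o(t^{-1}).\]
This gives the limit at infinity. Since $\lambda_1(\nu)>\lambda_1(\mu),$ it also shows that $\Lambda$ is not constant. Being real analytic, $\Lambda$ is strictly increasing.

By Lemma \ref{lem:green}, $\Lambda\geq0,$ so $\Lambda(0^+)$ is finite. From $j_{\nu,n}\sim\pi n$ we get $Q_\nu(t)\sim t^{-3/2}/(4\sqrt\pi)$ as $t\to0,$ and hence
\[Q_\mu(t)-Q_\nu(t)=\frac{\Lambda(0^+)+o(1)}{4\sqrt{\pi t}},\qquad t\to0.\]
Lemma \ref{lem:green} then gives $y_\nu(x)-y_\mu(x)=(\Lambda(0^+)+o(1))/(2\sqrt x)$ as $x\to\infty.$ On the other hand, by \cite[eqs. 10.40.1 and 10.40.3]{nist},
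\[y_\nu(x)=\sqrt x-\frac12+\frac{4\nu^2-1}{8\sqrt x}+\mathcal{O}(x^{-1}).\]
Therefore $\Lambda(0^+)=\nu^2-\mu^2.$ The statements about $Q_\nu/Q_\mu=e^{-t\Lambda(t)}$ follow.

Finally, take $\mu=0$ and $V=\min(r^{-2},N),$ so that $A\geq T.$ For each bounded interval $J$ the function
\[\beta\mapsto\int_Je^{\beta t}h_\beta(r,t)\dd t=\E_r[e^{-\beta(A-T)};T\in J]\]
is completely monotonic. This property survives pointwise limits. So it passes in turn to $e^{\beta t}h_\beta(r,t),$ to $e^{\beta t}W_\beta(t)$ by \eqref{density}, and to $e^{\beta t}Q_{\sqrt\beta}(t)$ by \eqref{limit}.
\end{proof}

\section{\bf Proof of the theorem on the exponent}

In this section $\nu\geq0,$ and we write $\lambda_n=\lambda_n(\nu)$ and $\lambda_n'=\partial\lambda_n/\partial\nu.$ By \cite[Lemma 2.1]{BP}, for bounded $\nu$ there are constants $c,C>0$ with $cn^2\leq\lambda_n\leq Cn^2$ and $0<\lambda_n'\leq Cn.$ These bounds justify the termwise operations below. In particular,
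\begin{gather}
d_p(t):=-\frac{\partial Q_{\nu,p}(t)}{\partial\nu}=\sum_{n\geq1}\frac{\lambda_n'}{\lambda_n}(t\lambda_n-p)\lambda_n^pe^{-t\lambda_n},\label{dp}\\
R_\nu(x):=\frac{\partial y_\nu(x)}{\partial\nu}=1-2x\sum_{n\geq1}\frac{\lambda_n'}{(x+\lambda_n)^2}.\label{R}
\end{gather}
Since $\lambda_n>\nu^2,$ we see at once that
\begin{equation}\label{trivial}
d_p(t)>0\qquad\mbox{if}\quad t\nu^2\geq p.
\end{equation}
For smaller $t$ we shall integrate $R_\nu$ along a ray close to its poles. This requires an estimate of Liouville--Green type which is uniform in the angle.

\begin{lemma}\label{lem:ray}
Let $0<\varepsilon<\pi/2$ and $\nu\sin^{3/2}\varepsilon>16.$ If $\arg x=\pi-\varepsilon,$ then, with the principal square root,
\[\left|R_\nu(x)-\frac{\nu}{\sqrt{\nu^2+x}}\right|\leq\frac{4\nu}{|\nu^2+x|\sin\varepsilon}.\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:ray}]
Put $w=\sqrt{\nu^2+x},$ $q=x/w^2$ and $y=y_\nu(x).$ On the ray we have $\real w>0,$ $|w|^2\geq\nu^2\sin\varepsilon$ and $2\real w\imag w=|x|\sin\varepsilon.$ Therefore
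\begin{equation}\label{qbound}
|wq|\leq\frac{2\real w}{\sin\varepsilon},\qquad|q|<\frac{\real w}8.
\end{equation}
The operator $D=2x\,\dd/\dd x$ acts along the ray as the real derivative $2|x|\,\dd/\dd|x|.$ By direct computation and by Bessel's equation,
\[Dw=qw,\qquad Dq=2q(1-q),\qquad Dy=w^2-y^2,\qquad DR_\nu=2\nu-2yR_\nu.\]

Define $F$ by $y=w+q(F-\frac12).$ Then $F\to1/(2\nu+2)<\frac12$ as $x\to0,$ and
\[DF=-(2w+2-3q+qF)F+1-\tfrac54q.\]
At a point where $|F|=\frac12$ this gives
\[D|F|\leq-\tfrac12\left(2\real w+2-\tfrac72|q|\right)+1+\tfrac54|q|=-\real w+3|q|<0.\]
So there can be no first such point, and $|F|<\frac12$ on the whole ray.

Now define $B$ by $R_\nu=\nu/w+\nu B/w^2.$ Then $B\to0$ as $x\to0,$ and
\[DB=-2(y-q)B+2wq(1-F).\]
By \eqref{qbound} we have $\real(y-q)\geq\real w-2|q|>\frac34\real w$ and $|2wq(1-F)|\leq6\real w/\sin\varepsilon.$ Thus $D|B|<0$ wherever $|B|=4/\sin\varepsilon,$ and so $|B|<4/\sin\varepsilon$ on the whole ray.
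\end{proof}

\begin{lemma}\label{lem:contour}
Let $p\geq2,$ $1\leq\gamma\leq\sqrt p,$ $\nu\geq27(p/\gamma^2)^{3/4}$ and $0<t\nu^2\leq p.$ If
\[\nu\sqrt{p-t\nu^2+\sqrt p}\geq170\,p\,e^{\gamma^2/2},\]
then $d_p(t)>0.$
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:contour}]
Choose $\varepsilon\in(0,\pi/4]$ with $\tan\varepsilon=\gamma/\sqrt p.$ Then $\sin\varepsilon\geq\gamma/\sqrt{2p}$ and $(\cos\varepsilon)^{-p}\leq e^{\gamma^2/2}.$ Lemma \ref{lem:ray} applies, because $27>16\cdot2^{3/4}.$

Let $\varphi(\zeta)=\zeta^pe^{-t\zeta},$ and let $\mathcal C$ be the positively oriented boundary of the sector $|\arg\zeta|<\varepsilon.$ On $\mathcal C$ we have $|\zeta-\lambda_n|\geq\lambda_n\sin\varepsilon,$ so we may sum Cauchy's formulas for $\varphi'(\lambda_n).$ By \eqref{R} and $\int_{\mathcal C}\varphi(\zeta)\dd\zeta/\zeta=0,$ we get
\begin{align*}
d_p(t)=-\sum_{n\geq1}\lambda_n'\varphi'(\lambda_n)&=-\frac1{2\pi{\rm i}}\int_{\mathcal C}\varphi(\zeta)\frac{R_\nu(-\zeta)}{2\zeta}\dd\zeta\\
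&=-\frac1{2\pi}\imag\int_0^{\infty e^{-{\rm i}\varepsilon}}\zeta^{p-1}e^{-t\zeta}R_\nu(-\zeta)\dd\zeta.
\end{align*}
Put $c=t\nu^2,$ and let $U$ be a random variable with the density $u^{p-1}e^{-u}/\Gamma(p).$ If we replace $R_\nu(-\zeta)$ by $\nu/\sqrt{\nu^2-\zeta}$ and rotate the ray to the positive axis, the last expression becomes
\[\mathcal M=\frac\nu{2\pi}\int_{\nu^2}^\infty\frac{s^{p-1}e^{-ts}}{\sqrt{s-\nu^2}}\dd s=\frac{\nu\Gamma(p)t^{1/2-p}}{2\pi}\,\E[(U-c)^{-1/2};U>c].\]
Lemma \ref{lem:ray} and the substitution $u=t|\zeta|\cos\varepsilon$ bound the error by
\[|d_p(t)-\mathcal M|\leq\frac{\nu\Gamma(p)t^{1-p}}{2\pi}\cdot\frac{4\,\E Z^{-1}}{\sin\varepsilon\,(\cos\varepsilon)^p},\qquad Z=|U-c-{\rm i}U\tan\varepsilon|.\]

We estimate both expectations in terms of $\Delta=p-c+\sqrt p.$ Since $Z\geq|U-c|$ and $Z\geq U/\sqrt p,$
\[\Delta\leq|U-c|+|U-p|+\sqrt p\leq Z\left(1+\frac{\sqrt p\,|U-p|+p}U\right).\]
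Here $\E U^{-1}=1/(p-1).$ Also, if $U'$ is gamma distributed with shape $p-1,$ then $\E(U'-p)^2=p,$ and so
\[\E\frac{|U-p|}U=\frac{\E|U'-p|}{p-1}\leq\frac{\sqrt p}{p-1}.\]
Hence $\E Z^{-1}\leq(1+2p/(p-1))/\Delta\leq5/\Delta.$

Next, Stirling's bound $\Gamma(p)\leq\sqrt{2\pi}p^{p-1/2}e^{-p+1/(12p)}$ and the inequality $\log(1+z)\geq z-z^2/2,$ $z\geq0,$ give
\[\mathbb{P}(p<U<p+\sqrt p)\geq\frac{e^{-1/24}}{1+2^{-1/2}}\int_0^1\frac{e^{-v^2/2}}{\sqrt{2\pi}}\dd v>\frac16.\]
On this event $0<U-c<\Delta,$ so $\E[(U-c)^{-1/2};U>c]>1/(6\sqrt\Delta).$ Since $\sqrt t\leq\sqrt p/\nu,$ we conclude that
\[\frac{|d_p(t)-\mathcal M|}{\mathcal M}\leq\frac{4\sqrt p}\nu\cdot\sqrt{2p}\,e^{\gamma^2/2}\cdot\frac{30}{\sqrt\Delta}<\frac{170\,p\,e^{\gamma^2/2}}{\nu\sqrt\Delta}\leq1.\qedhere\]
\end{proof}

The remaining values of $t$ are governed by the first zeros. We use the bounds of C.K. Qu and R. Wong \cite{QW}, valid for $\nu>0$ and $n\geq1$:
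\begin{equation}\label{qw}
0<j_{\nu,n}-\nu-\alpha_n\left(\frac\nu2\right)^{1/3}<\frac3{20}\alpha_n^2\left(\frac2\nu\right)^{1/3}.
\end{equation}

\begin{lemma}\label{lem:airy}
Fix $\tau,s_0>0.$ Put $\eta=(2/\nu)^{2/3},$ $p=\tau/\eta^2$ and $t=p/(\nu^2(1+\eta s)).$ Then, uniformly for $0\leq s\leq s_0,$
\[\lim_{\nu\to\infty}\frac\nu{2p\eta}\left(\frac{et}p\right)^pd_p(t)=\frac{S_\tau'(s)}\tau.\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma \ref{lem:airy}]
Write $\lambda_n=\nu^2(1+\eta\beta_n).$ By \eqref{qw}, $\beta_n>\alpha_n,$ and $\beta_n\to\alpha_n$ for each $n.$ Watson's formula \cite[eq. 10.21.17]{nist} can be written as
\[\omega_n:=\frac{\nu\lambda_n'}{2\lambda_n}=\int_0^\infty K_0\left(2j_{\nu,n}\sinh\frac u{2\nu}\right)e^{-u}\dd u.\]
The argument of $K_0$ exceeds $u$ and tends to $u$ as $\nu\to\infty.$ As $\int_0^\infty K_0(u)e^{-u}\dd u=1,$ we get $0<\omega_n\leq1$ and $\omega_n\to1.$

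Put $v_n=(\beta_n-s)/(1+\eta s),$ so that $t\lambda_n=p(1+\eta v_n).$ By \eqref{dp}, the expression under the limit equals
\[\sum_{n\geq1}\omega_nv_n\exp\left(-p\left(\eta v_n-\log(1+\eta v_n)\right)\right).\]
The $n$th term tends to $(\alpha_n-s)e^{-\tau(\alpha_n-s)^2/2}$ uniformly on $[0,s_0],$ and these limits add up to $S_\tau'(s)/\tau.$ If $\eta\leq1$ and $\alpha_n\geq2s_0+1,$ then $v_n\geq(\alpha_n-s_0)/(1+s_0)\geq1,$ and
\[p\left(\eta v_n-\log(1+\eta v_n)\right)\geq\frac{\tau v_n^2}{2(1+\eta v_n)}\geq\frac{\tau v_n}4.\]
For such $n$ the $n$th term is therefore $\mathcal{O}(e^{-\tau v_n/8}),$ uniformly in $\nu$ and $s.$ Since $\alpha_n\sim(3\pi n/2)^{2/3},$ we have a summable majorant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exponent}]
Termwise integration gives, for $\delta>0,$
\begin{equation}\label{weyl}
d_{p-\delta}(t)=\frac1{\Gamma(\delta)}\int_t^\infty(s-t)^{\delta-1}d_p(s)\dd s.
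\end{equation}
So the closed set of those $p$ for which $d_p\geq0$ on $(0,\infty)$ contains, with each point, all smaller ones. It contains $1$ by Theorem \ref{thm:orders}. It is also bounded above. Indeed, with $\rho_n=\lambda_n/\lambda_1$ and $t=(p-1)/\lambda_1,$
\[\frac{d_p(t)}{\lambda_1^pe^{-t\lambda_1}}=-\frac{\lambda_1'}{\lambda_1}+\sum_{n\geq2}\frac{\lambda_n'}{\lambda_1}\left((p-1)\rho_n-p\right)\left(\rho_ne^{1-\rho_n}\right)^{p-1},\]
and the last sum tends to zero as $p\to\infty.$ This proves the existence of $p(\nu).$

{\bf a.} Let $\nu=0.$ From \eqref{dp} and \eqref{R} we get $\Lap[td_1]=-R_0'/2.$ By \cite[Section 3, Remark B]{BP} we have $R_0(x)=1/I_0^2(\sqrt x),$ so $\Lap[td_1](x)$ decays faster than any power of $x.$ Suppose that $d_p\geq0$ for some $p>1.$ The function $d_p$ is real analytic and positive for large $t,$ so $\int_2^3d_p(s)\dd s>0.$ By \eqref{weyl} with $\delta=p-1,$ the nonnegative function $d_1$ is then bounded below on $(0,1)$ by a positive constant. This gives $\liminf_{x\to\infty}x^2\Lap[td_1](x)>0,$ a contradiction. Hence $p(0)=1.$

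{\bf b.} Let $\nu\geq300p^{3/4}.$ If $t\nu^2\geq p,$ use \eqref{trivial}. Otherwise use Lemma \ref{lem:contour} with $\gamma=1,$ which applies because $170\sqrt e<300.$

{\bf c.} Fix $\tau>0,$ and let $\eta,$ $p=\tau(\nu/2)^{4/3}$ and $t$ be as in Lemma \ref{lem:airy}. We prove two claims.

{\em If $S_\tau'(s)<0$ for some $s,$ then $p(\nu)<p$ for all large $\nu.$} Such an $s$ must exceed $\alpha_1>0,$ so this follows from Lemma \ref{lem:airy}.

{\em If $S_\tau'>0$ on $\mathbb{R},$ then $p(\nu)\geq p$ for all large $\nu.$} By \eqref{trivial} it suffices to consider the values of $t$ which correspond to $s\geq0.$ Choose $\gamma\geq1$ with $27(\tau/\gamma^2)^{3/4}\leq2,$ which means that $\nu\geq27(p/\gamma^2)^{3/4}.$ Put $s_0=170^2\tau e^{\gamma^2}/2.$ Let $\nu$ be so large that $p\geq\max(2,\gamma^2)$ and $\eta s_0\leq1.$ Since $\nu^2\eta=4p/\tau,$ for $s\geq s_0$ we have
\[\nu^2(p-t\nu^2)=\frac{\nu^2p\,\eta s}{1+\eta s}\geq\frac{\nu^2p\,\eta s_0}2=170^2p^2e^{\gamma^2},\]
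and Lemma \ref{lem:contour} gives $d_p(t)>0.$ For $0\leq s\leq s_0$ and large $\nu$ the same inequality follows from Lemma \ref{lem:airy}. This proves the second claim.

If $150\tau^{3/4}\leq1,$ then part {\bf b} gives $p(\nu)\geq p$ for large $\nu.$ By the first claim $S_\tau$ is then nondecreasing, so $\tau_*>0.$ Also $\tau_*<\infty,$ because $S_\tau(\alpha_1)>1$ while $S_\tau((\alpha_1+\alpha_2)/2)\to0$ as $\tau\to\infty.$

For $\tau>\tau_*$ the first claim applies. For $\tau<\tau_*$ choose $\tau'>\tau$ such that $S_{\tau'}$ is nondecreasing. Then $S_\tau$ is a positive multiple of the convolution of the nonconstant function $S_{\tau'}$ with the centered Gaussian density of variance $1/\tau-1/\tau'.$ Thus $S_\tau'>0$ on $\mathbb{R},$ and the second claim applies. Together these give $p(\nu)(2/\nu)^{4/3}\to\tau_*.$
\end{proof}

\section{\bf Some remarks}

{\bf A.} In the range of Theorem \ref{thm:orders} the L\'evy density $\ell$ in \eqref{levy} has the finite mass $(\nu-\mu)\log(b/a).$ So the distribution is compound Poisson, with an atom of size $(a/b)^{\nu-\mu}$ at the origin. Theorem \ref{thm:exponent} describes the shape of $\ell,$ since
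\[(-1)^k\ell^{(k)}(t)=\int_{b^{-2}}^{a^{-2}}s^k\left(Q_{\mu,k+1}-Q_{\nu,k+1}\right)(st)\dd s.\]
If $k\geq1$ and $\nu>\mu\geq300(k+1)^{3/4},$ then the derivatives of $\ell$ alternate in sign up to the order $k.$ By contrast, if $-1<\mu<\nu<-\mu,$ then $Q_\mu-Q_\nu$ takes both signs, by Theorem \ref{thm:orders} and its behavior for large $t.$

{\bf B.} The complete monotonicity of $I_\nu(r\sqrt x)/I_\nu(\sqrt x)$ in $\nu^2$ is classical, see \cite{Hartman,PY81}, and the last assertion of Theorem \ref{thm:rate} is its analogue for $Q_\nu.$ In probabilistic terms $Q_\nu$ is, up to a constant factor, the density of the length of the excursions of the Bessel process below the level $1$; compare \cite{PY03}. Theorem \ref{thm:rate} shows that these densities have a monotone likelihood ratio. For $\mu=0,$ the comparison of the two endpoints of the interval in that theorem recovers the bound $j_{\nu,1}^2\geq j_{0,1}^2+\nu^2$ of Roger C. McCann \cite{McCann}.

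{\bf C.} We have determined $p(\nu)$ exactly at $\nu=0$ and asymptotically as $\nu\to\infty,$ but not at the orders in between. We do not know whether $p(\nu)$ is increasing, nor whether $\tau_*$ has a closed form. A rough numerical evaluation of $S_\tau',$ which plays no role in the proofs, suggests that $\tau_*\approx1.45.$ By part {\bf c} of Theorem \ref{thm:exponent}, the exponent $3/4$ in part {\bf b} is optimal, and for large $p$ the constant $300$ can be replaced by any number larger than $2\tau_*^{-3/4},$ but by no smaller one.

\begin{thebibliography}{99}

\bibitem{BP} \'A. Baricz, D.K. Prabhu, On an infinitely divisible distribution involving modified Bessel functions, arXiv:2610.09779 (2026).

\bibitem{BPSV} \'A. Baricz, D.K. Prabhu, S. Singh, V.A. Vijesh, Infinitely divisible modified Bessel distributions, {\em Pacific J. Math.} 343(2) (2026) 261--313.

\bibitem{Hartman} P. Hartman, Completely monotone families of solutions of $n$-th order linear differential equations and infinitely divisible distributions, {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976) 267--287.

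\bibitem{IM} M.E.H. Ismail, K.S. Miller, An infinitely divisible distribution involving modified Bessel functions, {\em Proc. Amer. Math. Soc.} 85 (1982) 233--238.

\bibitem{ItoMcKean} K. It\^o, H.P. McKean, {\em Diffusion Processes and Their Sample Paths}, Springer, Berlin, 1965.

\bibitem{KM} S. Karlin, J. McGregor, Coincidence probabilities, {\em Pacific J. Math.} 9 (1959) 1141--1164.

\bibitem{Kent78} J. Kent, Some probabilistic properties of Bessel functions, {\em Ann. Probab.} 6 (1978) 760--770.

\bibitem{Kent80} J.T. Kent, Eigenvalue expansions for diffusion hitting times, {\em Z. Wahrsch. Verw. Gebiete} 52 (1980) 309--319.

\bibitem{McCann} R.C. McCann, Lower bounds for the zeros of Bessel functions, {\em Proc. Amer. Math. Soc.} 64 (1977) 101--103.

\bibitem{nist} F.W.J. Olver, D.W. Lozier, R.F. Boisvert, C.W. Clark (Eds.), {\em NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, Cambridge, 2010.

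\bibitem{PY81} J. Pitman, M. Yor, Bessel processes and infinitely divisible laws, in: {\em Stochastic Integrals}, Lecture Notes in Math. 851, Springer, Berlin, 1981, 285--370.

\bibitem{PY03} J. Pitman, M. Yor, Hitting, occupation and inverse local times of one-dimensional diffusions: martingale and excursion approaches, {\em Bernoulli} 9 (2003) 1--24.

\bibitem{QW} C.K. Qu, R. Wong, ``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$, {\em Trans. Amer. Math. Soc.} 351 (1999) 2833--2859.

\bibitem{Stubbe} J. Stubbe, Sum rules and a second order Feynman--Hellmann theorem for abstract operators with applications, arXiv:2605.24694 (2026).

\end{thebibliography}

\end{document}
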